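# Optimal recovery of arbitrary measures from few Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mhaskar showed that any finite measure on a $q$-dimensional space can be recovered from $M$ noisy Fourier coefficients with error $O(M^{-\beta/q+1-1/p})$, plus a noise term, in an $L^p$ kernel norm of order $-\beta$. For bounded eigenfunctions and $p>2$, we improve this rate by the factor $M^{-1/2}$, using $M$ suitably chosen coefficients. The new rate is optimal up to a constant, even among arbitrary linear measurements. On the torus, it removes all logarithms from the best previous bound, due to Siegel. We also prove that a logarithmic loss is unavoidable on the torus for every $1<p\le2$. A version for unbounded eigenfunctions improves Mhaskar's rate by a power of $M$ on every closed Riemannian manifold, for all $p>1$.

## 1. Setting and previous results

### 1.1 The problem

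Let $X$ be a compact metric space with a Borel probability measure $\mu^*$. Let $\{\phi_k\}$ be a fundamental orthonormal system of real continuous functions, and let $0=\lambda_0\le\lambda_1\le\cdots\to\infty$. Write
$$\Pi_n=\operatorname{span}\{\phi_k:\lambda_k<n\},\qquad \hat\mu(k)=\int\phi_k\,d\mu,\qquad \|\mu\|=|\mu|(X).$$
We identify a function $u$ with the measure $u\,d\mu^*$. Constants $c,C$ may depend on the system and on fixed parameters, but never on $M$.

Following [M], the system is *admissible* of dimension $q$ if $\mu^*(B(x,r))\le Cr^q$ and
$$\Big|\sum_k e^{-\lambda_k^2t}\phi_k(x)\phi_k(y)\Big|\le Ct^{-q/2}e^{-c\,d(x,y)^2/t},\qquad 0<t\le1 .$$
Let $G(x,y)=\sum_k b(\lambda_k)\phi_k(x)\phi_k(y)$ be a kernel of type $\beta$ in the sense of [M, Definition 3.3]. In particular $b(\lambda)\asymp(1+\lambda)^{-\beta}$. The standard example is $b(\lambda)=(1+\lambda^2)^{-\beta/2}$.

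Errors are measured by $\|G\mu\|_p$, where $G\mu=\int G(\cdot,y)\,d\mu(y)$. Throughout, $1/p+1/p'=1$ and
$$\sigma=\beta-q/p'>0,\qquad \tau=\min(1/2,\,1/p').$$

Fix a smooth nonincreasing $h$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $h_0=h$ and $h_j(t)=h(2^{-j}t)-h(2^{1-j}t)$ for $j\ge1$. Let $\Delta_j$ and $G_j$ be the kernels with multipliers $h_j(\lambda_k)$ and $h_j(\lambda_k)b(\lambda_k)$. Admissibility gives, uniformly in $x$,
$$\sum_{\lambda_k<2^j}\phi_k(x)^2\le C2^{jq},\qquad \|\Delta_j(x,\cdot)\|_1\le C,\qquad \|G_j(x,\cdot)\|_1\le C2^{-j\beta},\tag{1}$$
and also
$$\|u\|_r\le Cn^\beta\|Gu\|_r\qquad(u\in\Pi_n,\ n\ge1,\ 1\le r\le\infty).\tag{2}$$
The first bound in (1) follows from the heat kernel bound at $t=4^{-j}$. The others are [M, Proposition 5.1(a),(c)].

Our upper bounds use admissibility only through (1). By Cauchy–Schwarz and Hölder, (1) implies
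$$\|f\|_p\le C2^{jq/p'}\|f\|_1\quad(f\in\Pi_{2^j}),\qquad \|\Delta_j(x,\cdot)\|_{r'}\le C2^{jq/r}.\tag{3}$$
Hence $\|G_j\mu\|_p\le C2^{-j\sigma}\|\mu\|$, and $G\mu=\sum_jG_j\mu$ in $L^p$.

Let $R_M^F$ be the infimal worst-case error over $\|\mu\|\le1$ obtainable from a fixed set of $M$ exact coefficients $\hat\mu(k)$, with any decoder. Define $R_M^{\rm lin}\le R^F_M$ in the same way, allowing any $M$ linear functionals.

### 1.2 Previous results

**Mhaskar** [M, Theorem 4.1] uses the $M$ lowest coefficients, observed with errors $e_k$. He constructs $\nu$ with
$$\|G(\nu-\mu)\|_p\le C\big(M^{-\sigma/q}\|\mu\|+\|P\|_1\big),\qquad P=\sum_k e_k\phi_k .\tag{4}$$
Under an additional kernel lower bound, he proves that this rate is optimal for $p=1$.

On the torus $\mathbb T^q$, more is known through the Besov balls
$$\mathcal B_r^\beta=\{f:\sup_j2^{j\beta}\|\Delta_jf\|_r\le1\}.$$
Indeed, $G$ maps the unit ball of measures into $C\mathcal B_1^\beta$. For $r<2$, the theory of **Kashin** [K] gives the Gelfand widths (see [S, §1])
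$$d^M(\mathcal B_r^\beta)_{L^p}\asymp M^{-\beta/q+(1/2-1/p)_+}.\tag{5}$$

**Siegel** [S] introduced the Fourier sampling numbers
$$s_M^F(\mathcal B_r^\beta)_{L^p}=\inf_{\Omega\subset\mathbb Z^q,\ |\Omega|\le M}\ \sup\{\|f\|_p:f\in\mathcal B_r^\beta,\ \hat f|_\Omega=0\}.$$
They have the order of the Gelfand widths if $r\ge2$ or $p\le r$. In all other cases he proved
$$s_M^F(\mathcal B_r^\beta)_{L^p}\le CM^{-\beta/q+(1/2-1/p)_+}\big(\log M\,(\log\log M)^5\big)^{\tau}.\tag{6}$$
His proof uses a theorem of Guédon, Mendelson, Pajor and Tomczak-Jaegermann [GMPT]. Substituting its recent improvement by **Burstein, Iosevich and Krause** [BIK] replaces the exponent $5$ by $1$. For $2<p<\infty$, the best previous bound I know therefore loses a factor $\sqrt{\log M\log\log M}$.

Siegel asked whether his logarithms are sharp. For $r=1$ and $1.535\ldots<p\le2$, he proved that a factor $(\log M)^{\gamma_p}$ is necessary, where $\gamma_p=\log_2(\pi/2^{1+1/p})$.

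## 2. New results

Assume that
$$\sup_x|\phi_k(x)|\le C(1+\lambda_k)^\alpha\quad\text{for some }0\le\alpha<q/2.\tag{7}$$
The endpoint $\alpha=q/2$ always holds by (1), so (7) asks only for some power saving. The real trigonometric system has $\alpha=0$. Every Laplace eigenbasis on a closed Riemannian manifold has $\alpha=(q-1)/2$, by Hörmander's bound [H].

**Theorem 1.** Assume (1) and (7). Let $1<p\le\infty$, and fix $0<\theta\le\tau$ with $2\alpha\theta<\sigma$. For $M\ge16$ put
$$\rho_M=M^{-\sigma/q}\Big(\frac{L_M}{M^{1-2\alpha/q}}\Big)^{\theta},\qquad
L_M=\begin{cases}1,&p>2,\\ \log M\cdot\log(M^\alpha\log M),&p\le2.\end{cases}$$
There is a set $\Omega$ of at most $M$ indices with the following property. For every finite signed measure $\mu$ and all errors $(e_k)_{k\in\Omega}$, any measure $\nu$ of minimal total variation subject to $\hat\nu(k)=\hat\mu(k)+e_k$, $k\in\Omega$, satisfies
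$$\|G(\nu-\mu)\|_p\le C\big(\rho_M\|\mu\|+\|P\|_1\big),\qquad P=\sum_{k\in\Omega}e_k\phi_k .$$

This improves (4) by a power of $M$, with the same class of measures, number of coefficients and form of noise term. The coefficients used are no longer just the lowest ones.

For the lower bounds, put
$$w_r=\|1+e^{ix}\|_{L^r(\mathbb T)},\qquad \gamma(r,p)=\log_2(w_p/w_r),$$
with normalized measure on $\mathbb T$. Then $\gamma(r,p)>0$ whenever $r<p$.

**Theorem 2.**

(a) For an admissible system with $\dim\Pi_n\ge cn^q$, we have $R_M^{\rm lin}\ge cM^{-\beta/q+(1/2-1/p)_+}$. Consequently, if $\alpha=0$ and $2<p\le\infty$, then for every $\beta>q/p'$,
$$\boxed{R_M^F\asymp R_M^{\rm lin}\asymp M^{-\beta/q+1/2-1/p}.}$$

(b) On $\mathbb T^q$, for $1<p\le2$, we have $R_M^F\ge cM^{-\beta/q}(\log M)^{\gamma(1,p)}$. Thus on the torus $R_M^F\asymp R_M^{\rm lin}$ if and only if $p=1$ or $p>2$.

(c) For $q=1$ and each $0\le\alpha<1/2$, there is a system satisfying (1) and (7) with
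$$R_M^F\ge cM^{-\sigma-\tau(1-2\alpha)}\times\begin{cases}1,&p>2,\\(\log M)^{\tau},&1<p\le2.\end{cases}$$

**Theorem 3.** On $\mathbb T^q$, for $\beta>q/p'$,
$$s_M^F(\mathcal B_r^\beta)_{L^p}\asymp M^{-\beta/q+1/2-1/p}\qquad(1\le r<2<p\le\infty),$$
$$s_M^F(\mathcal B_r^\beta)_{L^p}\ge cM^{-\beta/q}(\log M)^{\gamma(r,p)}\qquad(1\le r<p\le2).$$
Hence, in the whole range considered in [S], the Fourier sampling numbers and the Gelfand widths have different orders exactly when $r<p\le2$.

To compare exponents, note that $w_1=4/\pi$, so $\gamma_p=\log_2(2^{1/p'}/w_1)$. For $p<2$ we have $2=w_2^2<2^{2-p}w_p^p$, and therefore $\gamma(1,p)>\gamma_p$. The two agree at $p=2$.

The main new ingredient is a selection theorem. For orthonormal $\varphi_1,\dots,\varphi_N$, write $V_\Omega=\operatorname{span}\{\varphi_k:k\notin\Omega\}$.

**Theorem 4.** Let $\varepsilon>0$ and $p_0>2$. Let $\varphi_1,\dots,\varphi_N$ be real orthonormal functions on a probability space such that, everywhere,
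$$\sum_k\varphi_k^2\le D,\qquad |\varphi_k|\le K\le D^{1/2-\varepsilon}.$$
For every $0<\delta\le1$ there is a set $\Omega$ with $|\Omega|\le\delta D$ such that
$$\|f\|_p\le C_{\varepsilon,p_0}\,K\delta^{-1/2}\log^6(e/\delta)\,D^{1/2-1/p}\,\|f\|_1$$
for all $f\in V_\Omega$ and $p_0\le p\le\max(p_0,\log D)$.

In particular, for fixed $2<p<\infty$, any $N$ uniformly bounded orthonormal functions contain $N/2$ on whose span $\|f\|_p\le CN^{1/2-1/p}\|f\|_1$. At $p=2$ this is false, by Bourgain's Walsh example (see [GMPT, S]).

The new claims are thus the exact order for $2<p<\infty$, the logarithmic lower bounds for all $r<p\le2$, and the extension to general systems. On the torus, the rate in Theorem 1 for $p\le2$ is the one that follows from [S] and [BIK]. The torus endpoint $p=\infty$ is dual to the classical problem of approximating one kernel uniformly by $M$ harmonics, and I claim no priority for it.

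## 3. Two quoted tools

**Selection in $L^2$** ([GMPT, Theorem 3], [BIK, Theorem 1.1]). Let $\varphi_1,\dots,\varphi_N$ be orthonormal on a probability space and bounded by $K$. Let $2\le m<N$ and $Q=K\sqrt{(N/m)\log(2m)}$. Then some $\Omega$ with $|\Omega|\le m$ satisfies
$$\|f\|_2\le CQ\log^{1/2}(e+Q)\,\|f\|_1\qquad(f\in V_\Omega).$$
This is the form in [BIK]. In [GMPT] the exponent of the logarithm is $5/2$.

Suppose also that $\sum\varphi_k^2\le D$, $D\ge3$ and $K\le\sqrt D$. Then $N\le D$ and $K\ge1$. For $0<\delta\le1$ we obtain $\Omega$ with $|\Omega|\le\delta D$ such that, on $V_\Omega$,
$$\|f\|_2^2\le CK^2\delta^{-1}\log D\cdot\log(eK\delta^{-1}\log D)\,\|f\|_1^2,\tag{8}$$
$$\|f\|_2\le CK\delta^{-1/2}(\log D)^3\,\|f\|_1.\tag{9}$$
Indeed, if $\delta D\ge N$, take all indices. If $\delta D<2$, take none and use $\|f\|_2\le\sqrt D\|f\|_1$. Otherwise take $m=\lfloor\delta D\rfloor$. For $p>2$ we use only (9), for which [GMPT] suffices.

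**Talagrand's convex concentration inequality** ([L, Corollary 4.10]). Let $\xi$ have independent coordinates in $[0,1]$. Let $F$ be convex and $L$-Lipschitz for the Euclidean norm. Then
$$\Pr(|F(\xi)-\operatorname{Med}F|\ge tL)\le4e^{-t^2/4}.$$
Integration gives $|\mathbb EF-\operatorname{Med}F|<8L$. Hence
$$\Pr(|F(\xi)-\mathbb EF|>tL)\le4e^{-t^2/16}\qquad(t\ge16).\tag{10}$$

## 4. Proof of Theorem 4

We bound $\langle f,v\rangle$ for $f\in V_\Omega$ by changing the coefficients of $v$ on $\Omega$ until $v$ is bounded, up to a small remainder. Repeated randomization and truncation is an idea of de Leeuw, Kahane and Katznelson [dLKK].

Here the same $\Omega$ must serve for very many $v$. We therefore center each remainder. This keeps all its coefficients small, which makes the failure probability at the next step very small.

### 4.1 One step

**Lemma 5.** Let $v\in L^2$ satisfy $\|v\|_2\le R$ and $|\langle v,\varphi_k\rangle|\le a$ for all $k$. Let $0<\eta\le1$ and $t\ge16$, and suppose $4ta/\eta\le R$. Let $S$ contain each index independently with probability $\eta$.

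There is $v'\in L^2$, depending on $S$, such that
$$|\langle f,v-v'\rangle|\le3KR\sqrt{\eta^{-1}\log(128/\eta)}\ \|f\|_1\qquad(f\in V_S).\tag{11}$$
Moreover, with probability at least $1-20Ne^{-t^2/16}$,
$$\|v'\|_2\le R/2,\qquad \max_k|\langle v',\varphi_k\rangle|\le4ta/\eta.\tag{12}$$

*Proof.* Let $\xi_k=1_S(k)$, and set
$$g=\sum_k(1-\xi_k/\eta)\langle v,\varphi_k\rangle\varphi_k,\qquad s=\frac{KR}{\sqrt\eta},\qquad \ell=\sqrt{\log(128/\eta)},\qquad T=2\ell s .$$
With $\psi(y)=(y-T)_+-(-y-T)_+$, define
$$v'=\psi(g)-\mathbb E\psi(g).$$

For each $x$, $g(x)$ is a sum of independent centered variables bounded by $Ka/\eta$. Its variance $s(x)^2$ is at most $\eta^{-1}\sum_k\langle v,\varphi_k\rangle^2\varphi_k(x)^2$. Thus
$$s(x)\le s,\qquad \int s(x)^2\le R^2/\eta .$$
Pointwise, $|g-v'|\le T+\mathbb E|g|\le3\ell s$. For $f\in V_S$ we have $\langle f,v\rangle=\langle f,g\rangle$. This proves (11).

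Put $u=\ell/s$. Then $uKa/\eta\le\ell\sqrt\eta/64\le1$. The inequality $e^z\le1+z+z^2$ for $|z|\le1$, followed by convexity, gives
$$\mathbb E\cosh(ug(x))-1\le e^{u^2s(x)^2}-1\le(s(x)/s)^2e^{\ell^2}.$$
For $z\ge0$ we have $z^2/2\le\cosh z-1$, and $e^{-z}(\cosh z-1)=(1-e^{-z})^2/2$ is increasing. Hence
$$\psi(y)^2\le2u^{-2}e^{-uT}(\cosh(uy)-1).$$
Since $uT=2\ell^2$, it follows that
$$\mathbb E\psi(g(x))^2\le2\ell^{-2}e^{-\ell^2}s(x)^2\le\eta\,s(x)^2/64 .$$
Integrating in $x$ and using Jensen's inequality, we get
$$\|\mathbb E\psi(g)\|_2\le\mathbb E\|\psi(g)\|_2\le R/8.$$

The map $\xi\mapsto g$ is affine and $(a/\eta)$-Lipschitz from $\mathbb R^N$ to $L^2$. Consider the $4N+1$ functionals
$$\|\psi(g)\|_2=\|(|g|-T)_+\|_2,\qquad \int(\pm g-T)_+\,(\varphi_k)_\pm ,$$
where the two signs are chosen independently. Each is convex and $1$-Lipschitz in $g\in L^2$. By (10), with probability at least $1-20Ne^{-t^2/16}$, all of them lie within $ta/\eta\le R/4$ of their means.

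On this event, $\|v'\|_2\le R/8+R/4+R/8=R/2$. Also, $\langle v',\varphi_k\rangle$ is a signed sum of four of these deviations. This proves (12). ∎

### 4.2 Iteration

Every $f$ in the span satisfies $\|f\|_\infty\le\sqrt D\|f\|_2$ and $\|f\|_\infty\le D\|f\|_1$. By the second bound, we may assume that $D$ is large in terms of $\varepsilon$ and $p_0$. In particular, assume $\log D\ge p_0$.

By the first bound, $\|f\|_p\le D^{1/2-1/p}\|f\|_2$. If $\delta<e^{-\sqrt{\log D}}$, then $(\log D)^3\le\log^6(1/\delta)$, and (9) proves the theorem. So assume $\delta\ge e^{-\sqrt{\log D}}$.

Set
$$t=\lceil e^{\sqrt{\log D}}\rceil,\qquad J=\lceil3\log_2\log D\rceil,\qquad \eta_j=2^{-j-3}\delta,\qquad \omega=e^{-(\log D)^2}.$$
For large $D$,
$$K(8t/\eta_J)^J\le\sqrt{D/t},\qquad 20NJe^{-t^2/16}\le\omega^t/16 .\tag{13}$$
The first holds because $K\le D^{1/2-\varepsilon}$ and $J\log(8t/\eta_J)=O(\sqrt{\log D}\,\log\log D)$. The second holds because $N\le D$ and $t/(\log D)^2\to\infty$.

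Choose $S_0$ by (9), with $\delta/2$ in place of $\delta$. Choose $S_1,\dots,S_J$ independently as in Lemma 5, with probabilities $\eta_1,\dots,\eta_J$. Put
$$\Omega=S_0\cup\dots\cup S_J,\qquad B=C_1K\sqrt{\delta^{-1}\log(e/\delta)},$$
where $C_1$ is a sufficiently large absolute constant.

**Claim.** Fix $v\in L^2$ with $\max_k|\langle v,\varphi_k\rangle|\le K$. With probability at least $1-\omega^t/16$,
$$|\langle f,v\rangle|\le B\max\big(\|v\|_2,\sqrt{D/t}\big)\|f\|_1\qquad\text{for all }f\in V_\Omega.\tag{14}$$

*Proof.* Let $R$ be the maximum in (14), and let $v_0=v$. We construct $v_j$, depending only on $S_1,\dots,S_j$, with
$$\|v_j\|_2\le2^{-j}R,\qquad \max_k|\langle v_j,\varphi_k\rangle|\le K(4t/\eta_J)^j.$$
Given $v_{j-1}$, apply Lemma 5 to $S_j$, conditionally on the earlier sets. Its hypothesis holds by the first part of (13). By the second part, all $J$ steps succeed with the stated probability.

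On this event, (11) and (9) give
$$|\langle f,v\rangle|\le\sum_{j=1}^J3K2^{1-j}R\sqrt{\frac{2^{j+3}}{\delta}\log\frac{2^{j+10}}{\delta}}\;\|f\|_1+2^{-J}R\|f\|_2\le BR\|f\|_1,$$
since $2^{-J}\le(\log D)^{-3}$. ∎

### 4.3 From test functions to level sets

Write $\mu^*$ for the underlying probability measure. For $\mathbf x=(x_1,\dots,x_t)$ put
$$\Phi_x=\sum_k\varphi_k(x)\varphi_k,\qquad v_{\mathbf x}=\frac1t\sum_{i=1}^t\Phi_{x_i}.$$
The coefficients of $v_{\mathbf x}$ are bounded by $K$, and $\|v_{\mathbf x}\|_2^2\le D$. For $f$ in the span, $\langle f,v_{\mathbf x}\rangle=t^{-1}\sum_if(x_i)$.

Call $\mathbf x$ *good* if (14) holds for $v_{\mathbf x}$. For each $\Omega$, this is a closed condition on the coefficients of $v_{\mathbf x}$, hence measurable.

By the Claim, Fubini's theorem and Markov's inequality, with probability at least $3/4$ the tuples that are not good have product measure at most $\omega^t/4$. Also $\mathbb E|S_1\cup\dots\cup S_J|\le\delta D/8$, so $|\Omega|\le\delta D$ with probability at least $3/4$. Fix an $\Omega$ with both properties.

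Let $f\in V_\Omega$ with $\|f\|_1=1$, and put
$$y_0=2B\sqrt{D/t},\qquad y_1=B\sqrt D .$$
Suppose that $y\ge y_0$ and that $E=\{f>y\}$ has measure $m\ge\omega$. Draw $x_1,\dots,x_t$ independently from $\mu^*$ conditioned on $E$. The mean of $\Phi_{x_i}$ is the orthogonal projection of $1_E/m$ onto the span. Therefore
$$\mathbb E\|v_{\mathbf x}\|_2^2\le1/m+D/t.$$
So the tuples in $E^t$ with $\|v_{\mathbf x}\|_2^2\le2/m+2D/t$ have product measure at least $m^t/2>\omega^t/4$. One of them is good. For that tuple,
$$y^2<\langle f,v_{\mathbf x}\rangle^2\le B^2\min\big(D,\ 2/m+2D/t\big).$$
Since $2B^2D/t\le y^2/2$, we conclude that $y<y_1$ and $m\le4B^2/y^2$.

The same argument applies to $-f$. Hence
$$\mu^*(|f|>y)\le2\omega+8B^2y^{-2}\,1_{\{y<y_1\}}\qquad(y\ge y_0).$$
Use Chebyshev's inequality for $y<y_0$, and recall that $\|f\|_\infty\le D$. Integrating the distribution function gives
$$\|f\|_p^p\le\frac p{p-2}\,y_0^{p-2}\|f\|_2^2+\frac{8p}{p-2}\,B^2y_1^{p-2}+2\omega D^p .$$
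By (9), $\|f\|_2\le B(\log D)^3$. For large $D$ we also have $(2/\sqrt t)^{p_0-2}(\log D)^6\le1$. Thus $y_0^{p-2}\|f\|_2^2\le B^2y_1^{p-2}$ for all $p\ge p_0$. Finally, $\omega D^p\le1$ for $p\le\log D$. Therefore
$$\|f\|_p^p\le\frac{11p_0}{p_0-2}\,B^pD^{p/2-1}.$$
This proves Theorem 4. ∎

## 5. Proof of Theorem 1

We distribute the measurements geometrically over dyadic frequency bands, as in [S]. Let $I_j=\{k:h_j(\lambda_k)\ne0\}$.

**Proposition 6.** Under the hypotheses of Theorem 1, there is $\Omega$ with $|\Omega|\le M$ such that
$$\sum_j\|f_j\|_p\le C\rho_M\sup_j2^{j\beta}\|f_j\|_1$$
whenever $f_j\in\operatorname{span}\{\phi_k:k\in I_j\setminus\Omega\}$ for all $j$.

*Proof.* By (3), we may assume that $M$ is large. The band $I_j$ satisfies the hypotheses of Theorem 4 with
$$K_j=C_22^{j\alpha},\qquad D_j=C_32^{jq},\qquad \varepsilon=\tfrac12\big(\tfrac12-\tfrac\alpha q\big),$$
provided $C_2$ and then $C_3$ are chosen large enough.

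*One band.* Let $0<m\le D_j$ and $\delta=m/D_j$. We claim that one can remove at most $m$ indices from $I_j$ so that, on the span of the rest,
$$\|f\|_p\le CD_j^{1/p'}\big(K_j^2\Lambda/m\big)^\tau\|f\|_1,\qquad
\Lambda=\begin{cases}\log^{12}(e/\delta),&p>2,\\ \log D_j\cdot\log(eK_j\delta^{-1}\log D_j),&p\le2.\end{cases}\tag{15}$$

- For $2<p<\infty$, this is Theorem 4 with $p_0=p$.
- For $p\le2$, combine (8) with $\|f\|_p\le\|f\|_1^{1-2/p'}\|f\|_2^{2/p'}$.
- For $p=\infty$, take $p_0=3$ and $r=\max(3,\log D_j)$. The kernel $\sum_{|i-j|\le1}\Delta_i$ reproduces the band. So (3) gives $\|f\|_\infty\le CD_j^{1/r}\|f\|_r$, with $C$ independent of $r$. Now apply Theorem 4 with exponent $r$.

By (3), the bound (15) also holds with exponent $0$ in place of $\tau$. It therefore holds with exponent $\theta$.

*Summation.* Let $n$ be the largest integer with $D_n\le M/2$. Put into $\Omega$ all $k$ with $\lambda_k<2^n$. There are at most $D_n$ of them, and this forces $f_j=0$ for $j\le n$.

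Let $\kappa=\sigma-2\alpha\theta>0$. For $j=n+i$ with $i\ge1$, add the indices removed in (15) with
$$m_j=\tfrac12(2^\kappa-1)2^{-\kappa i}M .$$
These numbers sum to $M/2$, so $m_j\le D_j$ and $|\Omega|\le M$.

Since $2^{nq}\asymp M$, we have $\log(eD_j/m_j)\le Ci$. Hence $\Lambda\le Ci^{12}L_M$ in both cases. If $\|f_j\|_1\le2^{-j\beta}$ for all $j$, then, using $\theta\le1/2$,
$$\sum_j\|f_j\|_p\le C2^{-n\sigma}\Big(\frac{2^{2\alpha n}L_M}{M}\Big)^\theta\sum_{i\ge1}i^62^{-i\kappa(1-\theta)}\le C\rho_M .\qquad∎$$

*Proof of Theorem 1.* Take $\Omega$ from Proposition 6. The measure $\mu+P$ satisfies the constraints, so a minimizer $\nu$ exists by weak-star compactness. The measure $\zeta=\nu-\mu-P$ satisfies
$$\hat\zeta|_\Omega=0,\qquad \|\zeta\|\le2(\|\mu\|+\|P\|_1).$$
By (1), $\|G_j\zeta\|_1\le C2^{-j\beta}\|\zeta\|$. Proposition 6 with $f_j=G_j\zeta$ gives $\|G\zeta\|_p\le C\rho_M\|\zeta\|$. Since $\|GP\|_p\le C\|P\|_1$ and $\rho_M\le C$, the theorem follows. ∎

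Summing only over $j>n$ also improves the high-pass estimate in [M, Theorem 4.1]. For $G_{\rm hi}=\sum_{j>n}G_j$ with $2^{nq}\asymp M$, we get
$$\|G_{\rm hi}(\nu-\mu)\|_p\le C\big(\rho_M\|\mu\|+M^{-\sigma/q}\|P\|_1\big).$$

## 6. Proofs of Theorems 2 and 3

If the measurements annihilate $\zeta\ne0$, then $\pm\zeta/\|\zeta\|$ produce the same data. Every decoder then has worst-case error at least $\|G\zeta\|_p/\|\zeta\|$. By monotonicity, it suffices to treat large $M$.

### 6.1 Arbitrary linear measurements: Theorem 2(a)

Choose $j$ with $\dim\Pi_{2^j}\ge2M$ and $2^{jq}\le CM$. The measurements vanish on a subspace $U\subset\Pi_{2^j}$ of dimension at least $M$.

For $p\le2$, (2) gives $\|Gu\|_p\ge\|Gu\|_1\ge cM^{-\beta/q}\|u\|_1$ for every $u\in U$.

For $p>2$, let $(f_i)$ be an orthonormal basis of $GU$. Since $\int\sum_if_i^2\ge M$, some $x\in\operatorname{supp}\mu^*$ has $\sum_if_i(x)^2\ge M$. Normalizing $\sum_if_i(x)f_i$ gives $f=Gu$ with $u\in U$, $\|f\|_2=1$ and $f(x)\ge\sqrt M$.

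The kernel $\sum_{i\le j+1}\Delta_i$ reproduces $\Pi_{2^j}$. So (3) gives $f(x)\le CM^{1/p}\|f\|_p$ for $p<\infty$, and this is trivial for $p=\infty$. Thus $\|Gu\|_p\ge cM^{1/2-1/p}$. On the other hand, $\|u\|_1\le\|u\|_2\le CM^{\beta/q}$ by (2). This proves the lower bound.

The matching upper bound is Theorem 1 with $\alpha=0$ and $\theta=1/2$. ∎

### 6.2 The torus: Theorems 2(b) and 3

We find a combinatorial cube among the unobserved frequencies. This is Szemerédi's cube argument; compare Bourgain's Walsh example and the lower bound in [S]. We make the generators strongly lacunary, so that both norms can be computed up to constants.

**Lemma 7.** Let $\Omega\subset\mathbb Z^q$ with $|\Omega|\le n^q/2$, where $n$ is large. There is a trigonometric polynomial $f\ne0$ with spectrum in $\{1,\dots,n\}^q\setminus\Omega$ such that
$$\|f\|_p\ge c(\log n)^{\gamma(r,p)}\|f\|_r\qquad(1\le r<p\le2).$$

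*Proof.* On some line of the box parallel to the first axis, at least half of the points lie outside $\Omega$. Multiplication by a character preserves norms. So it suffices to treat $q=1$, with an allowed set $A_0\subset\{1,\dots,n\}$ of size at least $n/2$.

Let $k$ be the largest integer with $4^{k(k+2)}8^{2^k}\le n$. Then $2^k\asymp\log n$. Put
$$Z=4^{k+2},\qquad T_i=8^{2^i},\qquad d_0=1,\qquad d_{i+1}=ZT_id_i .$$
Then $T_id_i\le n$ for $i<k$.

Suppose $i<k$ and $|A_i|\ge4n/T_i$, as holds for $i=0$. The $T_i$ translates $A_i+ld_i$, $0\le l<T_i$, lie in $\{1,\dots,2n\}$. By Cauchy–Schwarz, the sum of their intersection sizes over ordered distinct pairs is at least
$$\frac{(T_i|A_i|)^2}{2n}-T_i|A_i|\ge\frac{(T_i|A_i|)^2}{4n}.$$
So there is an integer $a_{i+1}\in[d_i,T_id_i)$ for which $A_{i+1}=A_i\cap(A_i-a_{i+1})$ satisfies
$$|A_{i+1}|\ge\frac{|A_i|^2}{4n}\ge\frac{4n}{T_{i+1}}.$$
This constructs $a_1,\dots,a_k$ with $a_{i+1}\ge Za_i$. For any $a_0\in A_k$, the polynomial
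$$f(x)=e^{ia_0x}\prod_{l=1}^k(1+e^{ia_lx})$$
has spectrum in $A_0$.

Fix $1\le r\le2$. The function $u(x)=|1+e^{ix}|^r$ is bounded by $4$, is $4$-Lipschitz, and has mean $W=w_r^r\ge1$. Hence $U_i(x)=\prod_{l=1}^iu(a_lx)$ has Lipschitz constant at most $2\cdot4^ia_i$. On each period of $u(a_{i+1}x)$, the oscillation of $U_i$ is therefore at most $4\pi4^i/Z$. With normalized integrals, this gives
$$\Big|W^{-i-1}\int U_{i+1}-W^{-i}\int U_i\Big|\le4\pi4^i/Z.$$
These errors sum to less than $1/2$ over $1\le i<k$, and $W^{-1}\int U_1=1$. Hence
$$\tfrac12w_r^{rk}\le\|f\|_r^r\le\tfrac32w_r^{rk}.$$
The same holds with $p$ in place of $r$. So $\|f\|_p/\|f\|_r\ge\frac13(w_p/w_r)^k=\frac13\,2^{k\gamma(r,p)}$. ∎

*Proof of Theorem 3.* Let $r<p\le2$, and apply Lemma 7 with $n=\lceil(2M)^{1/q}\rceil$. The operators $\Delta_j$ are uniformly bounded on $L^r$, and $\Delta_jf=0$ for $2^j>Cn$. So $cn^{-\beta}f/\|f\|_r\in\mathcal B_r^\beta$, which gives the logarithmic lower bound.

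Let $r<2<p$. Apply Proposition 6 to the real trigonometric system, with $\theta=1/2$ and budget $\lfloor M/2\rfloor$. For each selected sine or cosine of frequency $\xi$, sample both $\xi$ and $-\xi$. If the coefficients of $f\in\mathcal B_r^\beta\subset\mathcal B_1^\beta$ vanish at these frequencies, the proposition applies to $\Delta_j\operatorname{Re}f$ and to $\Delta_j\operatorname{Im}f$. This gives the upper bound, and (5) gives the lower bound.

The remaining cases, $r\ge2$ or $p\le r$, are in [S]. ∎

*Proof of Theorem 2(b).* The $M$ observed real coefficients involve a symmetric set of at most $2M$ frequencies. Apply Lemma 7 to this set with $r=1$ and $n=\lceil(4M)^{1/q}\rceil$.

By symmetry, the measurements annihilate both $\operatorname{Re}f$ and $\operatorname{Im}f$. One of these, call it $F$, has $\|F\|_p\ge\|f\|_p/2$. Write $F=Gu$. Then $u$ is also annihilated, and $\|u\|_1\le Cn^\beta\|f\|_1$ by (2). This proves the lower bound.

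For $1<p\le2$, (5) gives $R_M^{\rm lin}\le CM^{-\beta/q}$, so the two orders differ. For $p=1$ they agree by (4) and part (a). For $p>2$ they agree by part (a). ∎

### 6.3 Dependence on $\alpha$: Theorem 2(c)

Let $X=\{0,1\}^{\mathbb N}$ with uniform measure, and take the constant function with $\lambda=0$. For each $j\ge0$, put $a=\lfloor2\alpha j\rfloor$ and $d=j-a$. Assign $\lambda=2^j$ to the $2^j$ functions
$$\phi_{I,z}(x)=2^{a/2}\,1_{\{(x_1,\dots,x_a)=I\}}\,(-1)^{z\cdot(x_{a+1},\dots,x_j)+x_{j+1}},\qquad I\in\mathbb F_2^a,\ z\in\mathbb F_2^d.$$
They form an orthonormal basis of a martingale difference space. The kernel $\Delta_{j+1}$ is the projection onto that space and has $L^1$ norm $1$, and $G_{j+1}=b(2^j)\Delta_{j+1}$. So (1) and (7) hold with $q=1$. We do not claim the Gaussian heat kernel bound for this system.

Given $M$ observed indices, choose $j$ with $2M\le2^j<4M$. For some $I$, the set $A$ of unobserved $z\in\mathbb F_2^d$ has density at least $1/2$. On this band, $G$ is multiplication by $b(2^j)\asymp M^{-\beta}$.

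*Case $p>2$.* Let $f=\sum_{z\in A}\phi_{I,z}$. Its support has measure at most $2^{-a}$, so $\|f\|_1\le2^{-a/2}|A|^{1/2}$. Also $|f|=2^{a/2}|A|$ on a set of measure $2^{-j}$. Thus $\|f\|_p/\|f\|_1\ge cM^{\alpha+1/2-1/p}$, as required.

*Case $p\le2$.* We follow Bourgain's argument. Suppose that $H_i$ is an $i$-dimensional subspace and that $A_i=\{z:z+H_i\subset A\}$ has density at least $2\cdot4^{-2^i}$. This holds for $i=0$.

If $3\cdot2^i\le d$, then $|A_i|\ge2^{i+1}$, and so
$$\sum_{z\notin H_i}|A_i\cap(A_i+z)|=|A_i|^2-2^i|A_i|\ge|A_i|^2/2 .$$
Adjoining the best $z$ to $H_i$ continues the induction. Hence $A$ contains an affine subspace $H$ with $|H|>d/3\ge c\log M$.

The function $f=\sum_{z\in H}\phi_{I,z}$ has constant modulus on its support, which has measure $2^{-a}/|H|$. Therefore
$$\|f\|_p/\|f\|_1=(2^a|H|)^{1/p'}\ge c(M^{2\alpha}\log M)^{1/p'}.\qquad∎$$

## 7. What remains open

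For $1<p\le2$ the exact order is not determined here. Over systems satisfying (1) with $\alpha=0$, Theorems 1 and 2(c) match up to a factor $(\log\log M)^{1/p'}$. On the torus, the correct power of $\log M$ lies between $\gamma(1,p)>0$ and $1/p'$. The sampling sets are obtained probabilistically, and no explicit construction is given.
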